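# Strong-Coupling Kondo Resonance in a Double Quantum Dot at Finite Bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** A double quantum dot (DQD) with a singlet ground state shows a Kondo peak when the bias $eV$ matches the singlet/triplet splitting $\delta$. We extend the theory of this peak to strong coupling. For $\delta\gg T_K$ the nonequilibrium conductance reduces to an equilibrium correlation function at the complex detuning $eV-\delta+i\gamma$, for any ratio of the decoherence rate $\gamma$ to the Kondo temperature $T_K$. Below $T_K$ the logarithmic peak becomes an inverse square root if one lead screens the triplet, and a step in the current if both leads do. Both line shapes are found in closed form at finite temperature and finite $\gamma$. Strong coupling is shown to be impossible in a T-shaped DQD and attainable in a parallel DQD with one weak contact.

## I. Introduction

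A voltage across a quantum dot can bring an excited spin multiplet into resonance, so a Kondo effect may occur even when the ground state has no spin. Kiselev, Kikoin and Molenkamp [1] predicted this for a DQD with even occupation. One-loop scaling gave them the conductance $G\propto\ln^{-2}(\max[eV-\delta,T]/T_K)$. They estimated the decoherence separately and left open whether the resonance can develop fully.

Paaske *et al.* [2] included nonequilibrium populations and relaxation in a perturbative renormalization group (RG). They fitted nanotube data with a relaxation rate about $10^3\,T_K$. Flow equations [3] and the real-time RG [4] give other systematic weak-coupling treatments. These methods need the detuning, the temperature or the relaxation rate to be much larger than $T_K$. The threshold peaks have also been studied in the equilibrium noncrossing approximation [5]. For the zero-bias resonance of a spin 1/2, the crossover to strong coupling has been calculated [6], and asymmetric contacts are known to suppress decoherence [7]. We know of no controlled strong-coupling theory of the finite-bias singlet/triplet peak.

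Sudden switching of a Kondo coupling is better understood in optics. It produces edge singularities [8–11], including an inverse square root for the Kondo exciton [10,11]. We use the ideas of those works. In transport, however, the voltage that creates the triplet also de-excites it and destroys its screening cloud, so these processes must be treated together with screening.

In this paper we do so to all orders in the Kondo coupling and in $\gamma/T_K$. The main results are the reduction formula (17), the strong-coupling line shapes (19)–(21), and the condition (24) for reaching them. The derivation uses the operator product expansion and the known infrared fixed points of the spin-1 Kondo model, at the usual level of rigor of field theory. We set $\hbar=k_B=1$.

## II. Cotunneling Hamiltonian in the rotating frame

Let $|s\rangle$ be the singlet and $|a\rangle$, $a=x,y,z$, the triplet states. The $SO(4)$ generators [12] and the triplet projector are

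$$
S^a=-i\epsilon_{abc}|b\rangle\langle c|,\qquad P^a=|a\rangle\langle s|+|s\rangle\langle a|,\qquad \Pi=\sum_a|a\rangle\langle a| .
$$

The cotunneling Hamiltonian is

$$
H=H_{\rm leads}+\delta_0\Pi+\sum_{\alpha\beta}\left(J^T_{\alpha\beta}\mathbf S+J^{ST}_{\alpha\beta}\mathbf P\right)\cdot\mathbf s_{\alpha\beta}+\hat U\,(n_{LR}+n_{RL}). \tag{1}
$$

Here $\alpha,\beta=L,R$, $\mathbf s_{\alpha\beta}=\frac12c^\dagger_\alpha\boldsymbol\tau c_\beta$, $n_{\alpha\beta}=c^\dagger_\alpha c_\beta$, and $\hat U=U_S(1-\Pi)+U_T\Pi$. The exchange matrices are real and symmetric, and $\mu_L-\mu_R=eV>0$. Each lead has one channel with a flat density of states $\nu$. Potential scattering within a lead is restored at the end of Sec. III.

We write $g=\nu J^T$, $p=\nu J^{ST}$ and $u_{S,T}=\nu U_{S,T}$ for the couplings renormalized to the scale $\delta$. With $g_\alpha\equiv g_{\alpha\alpha}$ and $g_L\ge g_R\ge0$, the Kondo temperature of the triplet is $T_K\simeq\delta e^{-1/g_L}$.

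The transformation $\exp[it(\mu_LN_L+\mu_RN_R+eV\Pi)]$ turns $H$ into $K+H_r+H_{\rm osc}$. The first term is an equilibrium Hamiltonian,

$$
K=K_S(1-\Pi)+(K_T-\varepsilon)\Pi,\qquad K_T=K_S+\sum_\alpha J^T_{\alpha\alpha}\mathbf S\cdot\mathbf s_{\alpha\alpha}-E_0 . \tag{2}
$$

Here $K_S=H_{\rm leads}-\sum_\alpha\mu_\alpha N_\alpha$, and $E_0$ makes the ground-state energies of $K_T$ and $K_S$ equal. The detuning is $\varepsilon=eV-\delta$, where $\delta$ includes all level shifts.

The second term transfers one electron and creates the triplet resonantly:

$$
H_r=J^{ST}_{LR}(B^\dagger+B),\qquad B^\dagger=\sum_a|a\rangle\langle s|\,s^a_{RL}. \tag{3}
$$

Everything else oscillates:

$$
\begin{aligned}
H_{\rm osc}={}&e^{-ieVt}\Big[\sum_{\alpha a}J^{ST}_{\alpha\alpha}|s\rangle\langle a|s^a_{\alpha\alpha}+J^T_{LR}\mathbf S\cdot\mathbf s_{RL}+\hat U n_{RL}\Big]\\
&+e^{-2ieVt}J^{ST}_{LR}\sum_a|s\rangle\langle a|s^a_{RL}+\text{H.c.}
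\end{aligned} \tag{4}
$$

Let $\eta$ be the largest of $|p_{\alpha\beta}|$, $|g_{LR}|$ and $|u_{S,T}|$, and let $p_{LR}$ be of order $\eta$. The terms (4) produce rates of order $\eta^2\delta$. Screening and decoherence therefore compete in the limit

$$
\delta/T_K\to\infty,\qquad \eta^2\delta/T_K,\quad \varepsilon/T_K,\quad T/T_K\quad\text{fixed and arbitrary}. \tag{5}
$$

Section IV shows that a parallel DQD realizes this limit.

## III. Kondo singularity at the singlet/triplet threshold

We first omit $H_{\rm osc}$. To second order in $H_r$ the singlet is excited at the rate

$$
W(\varepsilon)=3p_{LR}^2\,{\rm Re}\int_0^\infty dt\,e^{i\varepsilon t}C(t),\qquad
C(t)=\frac{2}{3\nu^2}\left\langle e^{iK_St}Be^{-iK_Tt}B^\dagger\right\rangle . \tag{6}
$$

The average is over the singlet and thermal leads. Without exchange $C=f^2$, where

$$
f(t)=\frac{\pi T}{i\sinh\pi T(t-i0)} .
$$

At $T=0$ this gives the cotunneling threshold $W=3\pi p_{LR}^2\,\varepsilon\,\theta(\varepsilon)$.

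We concentrate on two cases, labeled by the number $n$ of screening leads. For $n=1$ the coupling $g_R$ is negligible. For $n=2$ we take $g_L=g_R$.

### A. Weak coupling

The operator $B^\dagger$ creates an electron, a hole and a triplet with total spin zero. The electron and the hole each have $\mathbf S\cdot\mathbf s=-1$, and hence a phase shift $\pi g_\alpha$. To first order each lowers the decay exponent of $C$ by $2g_\alpha$ [13]. At energies $T_K\ll E\ll\delta$ this gives

$$
\frac{dg_\alpha}{d\ln E}=-g_\alpha^2,\qquad \frac{d\ln p_{LR}}{d\ln E}=-(g_L+g_R). \tag{7}
$$

Thus $p_{LR}/g_L^{\,n}$ is an RG invariant, and $dW/d\varepsilon\propto\ln^{-2n}(\varepsilon/T_K)$. For $n=1$ this is the law found in Ref. [1].

### B. Strong coupling

The exchange in $K_T$ involves only the $SU(2)_n$ spin current of the screening leads. We use two results of Affleck and Ludwig.

1. When $n\le2S$ channels screen a spin $S$, the conformal tower of spin $j$ flows to the tower $n/2-j$, and a free spin $S-n/2$ remains [14]. The primary state of tower $j$ has dimension $j(j+1)/(n+2)$.
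2. The infrared dimension of an operator that changes the boundary condition is the finite-size energy of the lowest state it creates, in units of the level spacing [8].

Now split $s^a_{RL}$ into its spin part and the rest. For $n=1$ it is the product of $c_R^\dagger$, a charge field of dimension $1/4$, and the $j=1/2$ spin field of dimension $1/4$. For $n=2$ it is the product of a flavor field and the $j=1$ spin field, each of dimension $1/2$ [14].

In both cases the spin field has $j=n/2$. The rest has dimension $1-n/4$ and evolves freely. Hence, at all times $t\gg1/\delta$,

$$
C(t)=f(t)^{2-\kappa}F(t),\qquad \kappa=n/2, \tag{8}
$$

where $F$ is the correlator of the spin sector.

By the first result, the tower $j=n/2$ flows to $j=0$. The lowest state of this tower, together with the remaining free spin, has total spin $1/2$ for $n=1$ and $0$ for $n=2$. This is the spin that $B^\dagger$ puts into the sector, because for $n=1$ the electron in the right lead carries spin $1/2$. No selection rule excludes this state, and by the second result the infrared dimension is zero:

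$$
F(t)\to Z={\rm const}\qquad (t\gg1/T_K,\ \ T\ll T_K). \tag{9}
$$

The triplet absorbs the spin excitation created in tunneling, so only the charge or flavor excitations contribute phase space. The Appendix confirms the exponent and $Z>0$ in a solvable lattice limit.

At $T=0$, Eqs. (6), (8) and (9) give

$$
W=\frac{3\pi p_{LR}^2Z}{\Gamma(2-\kappa)}\,\varepsilon^{1-\kappa}\,\theta(\varepsilon). \tag{10}
$$

This is a square root for $n=1$ and a step for $n=2$. The product $p_{LR}^2Z$ can depend only on the RG invariants $p_{LR}/g_L^n$ and $T_K$. Therefore

$$
\frac{\Gamma(\kappa)}{\pi}Z=c_n\,g_L^{-2n}\,T_K^{\kappa}, \tag{11}
$$

where $c_n$ is a universal number once a convention for $T_K$ is chosen.

### C. Corrections

For $n=2$ the fixed point is a Fermi liquid, and the corrections to Eq. (9) are powers of $1/(T_Kt)$.

For $n=1$ the remaining spin has a ferromagnetic coupling $g'=-1/\ln(T_Kt)$ [15]. Its first cumulant vanishes. The second gives $d\ln F/d\ln t=-\frac12\cdot\frac34\,g'^2$, so

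$$
F(t)=Z\left[1+\frac{3}{8\ln(T_Kt)}+\dots\right]. \tag{12}
$$

Potential scattering in the screening lead acts only on the charge field. Suppose that the triplet binds an extra charge $N$ relative to the singlet. The dimension of that field becomes $(1\pm N)^2/4$, with the upper sign when an electron leaves the screening lead. For $n=1$ and small $N$, the exponents at $eV=\pm\delta$ are then $\kappa_\pm=1-(1\pm N)^2/2$.

## IV. Decoherence and repopulation effects

### A. Reduction to an equilibrium correlator

Each real process in $H_{\rm osc}$ releases the energy $\delta$ or $2\delta$. It lasts a time $1/\delta$, during which the screening cloud does not move. The Appendix shows that in the limit (5) the density matrix of the dot *and the leads* obeys

$$
\dot\rho=-i[K+H_r,\rho]+\sum_j\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big). \tag{13}
$$

The jump operators act on the dot alone:

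| Process | $L_j$ | Electrons transferred |
|---|---|---|
| Decay with a pair in lead $\alpha$ | $\sqrt{\pi\delta}\;p_{\alpha\alpha}\,\lvert s\rangle\langle a\rvert$ | 0 |
| Decay with tunneling | $\sqrt{2\pi\delta}\;p_{LR}\,\lvert s\rangle\langle a\rvert$ | 1 |
| Exchange cotunneling | $\sqrt{\pi\delta}\;g_{LR}\,S^a$ | 1 |
| Potential cotunneling | $\sqrt{4\pi\delta}\;\nu\hat U$ | 1 |

The triplet decays at the rate $r=\pi\delta\,{\rm tr}\,p^2$. The part $r_1=2\pi\delta p_{LR}^2$ of this rate transfers an electron. The elastic transfer rates are $w_S=4\pi\delta u_S^2$ in the singlet and $w_T=2\pi\delta g_{LR}^2+4\pi\delta u_T^2$ in the triplet.

Two properties of Eq. (13) allow us to solve it without expanding in the Kondo coupling.

First, for each process the sum of $L_j^\dagger L_j$ over spin components is a combination of $\Pi$ and $1-\Pi$. The rates are therefore independent of how the triplet is entangled with the leads. Let $W=-i\langle[\Pi,H_r]\rangle$ be the net resonant rate. Then

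$$
\frac{d\langle\Pi\rangle}{dt}=W-r\langle\Pi\rangle,\qquad
\frac Ie=W+w_S+(r_1+w_T-w_S)\langle\Pi\rangle .
$$

In the steady state

$$
I=e\,w_S+q\,eW,\qquad q=1+\frac{r_1+w_T-w_S}{r}. \tag{14}
$$

The population $W/r$ is small, but it changes the resonant current by the factor $q$. The same mechanism is known from rate equations at weak coupling [16].

Second, the singlet is annihilated by $S^a$ and by $|s\rangle\langle a|$. In the block $\rho_{TS}=\Pi\rho(1-\Pi)$ the term $L_j\rho L_j^\dagger$ therefore survives only for potential cotunneling, where it is proportional to $\rho_{TS}$. The dissipator multiplies this block by $-\gamma$, with

$$
\gamma=\frac{\pi\delta}{2}\left[{\rm tr}\,p^2+2g_{LR}^2+4(u_T-u_S)^2\right]. \tag{15}
$$

With $z=\varepsilon+i\gamma$ we obtain

$$
\dot\rho_{TS}=-i(K_T\rho_{TS}-\rho_{TS}K_S)+iz\rho_{TS}-iJ^{ST}_{LR}\left(B^\dagger\rho_{SS}-\rho_{TT}B^\dagger\right). \tag{16}
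$$

To leading order in $H_r$, $\rho_{TT}=0$ and $\rho_{SS}$ is the thermal state $\rho_0$. The stationary solution is

$$
\rho_{TS}=-iJ^{ST}_{LR}\int_0^\infty dt\,e^{izt}e^{-iK_Tt}B^\dagger\rho_0\,e^{iK_St}.
$$

Inserting it into $W=2\,{\rm Re}\,[iJ^{ST}_{LR}{\rm Tr}(B\rho_{TS})]$ gives Eq. (6) with $\varepsilon$ replaced by $z$. The quantities $\gamma$ and $q$ vary with bias only on the scale $\delta$. The differential conductance is therefore

$$
\boxed{\;G=G_{\rm bg}-\frac{G_1}{\pi}\,{\rm Im}\int_0^\infty dt\;t\,e^{i(eV-\delta+i\gamma)t}\,C(t)\;} \tag{17}
$$

Here $G_{\rm bg}=4\pi e^2u_S^2$ is the elastic background. The prefactor $G_1=3\pi e^2q\,p_{LR}^2$ is the height of the cotunneling step without screening.

Equation (17) holds for any $g_R/g_L$ and any $\gamma/T_K$. Its relative error is $O(\sqrt{T_K/\delta})$, up to powers of $\ln(\delta/T_K)$. The explicit values of $\gamma$, $q$ and $G_1$ are leading terms in $g_L$. Higher orders change these constants but not the form of Eq. (17), as shown in the Appendix.

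### B. Line shape

Define $G_*=G_1/g_L^{2n}$. For $|z|\gg T_K,T$, Eqs. (7) and (17) give

$$
G-G_{\rm bg}=\frac{G_*}{\ln^{2n}(|z|/T_K)}\left[\frac12+\frac1\pi\arctan\frac\varepsilon\gamma\right]. \tag{18}
$$

For $|z|,T\ll T_K$ the integral (17) is dominated by times $t\gg1/T_K$, where Eq. (9) applies. It is evaluated in the Appendix. With $y=(\gamma-i\varepsilon)/2\pi T$,

$$
\boxed{\;G-G_{\rm bg}=c_nG_*\left(\frac{T_K}{2\pi T}\right)^{\kappa}{\rm Im}\left[\frac{e^{i\pi\kappa/2}}{1-\kappa}\,\frac{d}{dy}\frac{\Gamma(1-\kappa/2+y)}{\Gamma(\kappa/2+y)}\right]\;} \tag{19}
$$

As $T\to0$ the right side becomes $c_nG_*\,{\rm Im}(-T_K/z)^\kappa$.

For one screening lead at $T=0$,

$$
G-G_{\rm bg}=c_1G_*\left[\frac{T_K\left(\sqrt{\varepsilon^2+\gamma^2}+\varepsilon\right)}{2(\varepsilon^2+\gamma^2)}\right]^{1/2}. \tag{20}
$$

The maximum lies at $\varepsilon=\gamma/\sqrt3$ and equals $c_1G_*(3\sqrt3\,T_K/8\gamma)^{1/2}$. For $\gamma\ll\varepsilon\ll T_K$ the conductance falls as $(eV-\delta)^{-1/2}$. For $\gamma\ll T\ll T_K$, Eq. (19) gives a peak height proportional to $T^{-1/2}$. By Eq. (12), the leading correction to Eq. (20) is a factor $1+3/[8\ln(T_K/|z|)]$.

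For two screening leads, the limit $\kappa\to1$ of Eq. (19) gives

$$
G-G_{\rm bg}=c_2G_*\frac{T_K}{2\pi T}\,{\rm Re}\,\psi'\!\left(\tfrac12+y\right)\;\xrightarrow{\,T\to0\,}\;c_2G_*\frac{T_K\gamma}{\varepsilon^2+\gamma^2}, \tag{21}
$$

where $\psi'$ is the trigamma function. The current jumps at threshold by $\pi c_2G_*T_K/e$.

The zero-temperature forms also bound the whole crossover. At $T=0$ we can write $F(t)=\int d\mu(E)\,e^{-iEt}$, where $\mu$ is a positive measure on $E\ge0$ with weight $Z$ at $E=0$. Equation (17) becomes

$$
G-G_{\rm bg}=G_1\frac{\Gamma(\kappa)}{\pi}\int d\mu(E)\;{\rm Im}\,(E-z)^{-\kappa}.
$$

The integrand is positive. For $q>0$, Eq. (20) and the Lorentzian in Eq. (21) are therefore lower bounds for all $\varepsilon/T_K$ and $\gamma/T_K$.

### C. Which double dots reach strong coupling

In a DQD with one electron per well, $\mathbf S=\mathbf S_1+\mathbf S_2$ and $\mathbf P=\mathbf S_1-\mathbf S_2$. The Schrieffer–Wolff transformation gives $u_S=u_T$. It also gives each spin a rank-one exchange matrix $h_i\propto v_iv_i^{\sf T}$, where $v_i=(v_{iL},v_{iR})$ is the unit vector of its tunneling amplitudes.

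The two spins commute, so above $\delta$ they scale independently at one loop: $dh_i/d\ln E=-h_i^2$. At the scale $\delta$,

$$
h_i=\frac{v_iv_i^{\sf T}}{\ell_i},\qquad g=\frac{h_1+h_2}{2},\qquad p=\frac{h_1-h_2}{2}.
$$

Here $\ell_i=\ln(\delta/T_i)\gg1$, and $T_i$ is the Kondo temperature of well $i$ alone.

For $2\times2$ matrices, $2(\det g+\det p)=\det h_1+\det h_2=0$. It follows that ${\rm tr}\,p^2=({\rm tr}\,p)^2+2(g_Lg_R-g_{LR}^2)$, and Eq. (15) becomes

$$
\gamma=\pi\delta\left[g_Lg_R+\frac18\left(\frac1{\ell_1}-\frac1{\ell_2}\right)^2\right]. \tag{22}
$$

This rate needs only weak coupling at the scale $\delta$, so it also applies outside the limit (5).

**T-shaped DQD.** Here $h_2=0$. Then $g_L\le1/(2\ell_1)$ and $T_K\le\delta e^{-2\ell_1}$, so for any contact asymmetry

$$
\frac{\gamma}{T_K}\ge\frac{\pi e^{2\ell_1}}{8\ell_1^2}\gg1 . \tag{23}
$$

The window $\gamma\ll T_K\ll\delta$ proposed for this geometry in Ref. [1] closes once $\gamma$ and $T_K$ are expressed through the same renormalized coupling.

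**Parallel DQD.** Both terms of Eq. (22) are nonnegative. Hence $\gamma\ll T_K$ holds if and only if

$$
g_Lg_R\ll\frac{T_K}{\delta},\qquad \left|\frac1{\ell_1}-\frac1{\ell_2}\right|\ll\sqrt{\frac{T_K}{\delta}} . \tag{24}
$$

One contact must be weak, and both wells must couple almost equally to the same channel of the other lead. At exactly equal coupling that lead conserves $\mathbf S^2$ (see, e.g., Ref. [3]), so it screens the triplet but cannot de-excite it. The weak contact must distinguish the wells, so that $p_{LR}\ne0$.

By Eq. (15), $|p_{\alpha\beta}|$ and $|g_{LR}|$ are at most of order $\sqrt{\gamma/\delta}$. The potential terms are also proportional to the weak tunneling amplitude. This device therefore realizes the limit (5) with $n=1$.

As an example, take $\delta=20T_K$ and $T_1/T_2=1.5$. Let the right lead touch only well 1, with $v_{1R}^2=0.02$. Equation (22) gives the one-loop estimate $\gamma\approx0.09\,T_K$. For the same contact and $p_{LL}=0$ we have $r\simeq r_1=w_T-w_S$, so each excitation adds $q\simeq3$ transferred electrons.

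The case $n=2$ violates the first condition (24). The step (21) thus requires a dot in which $J^{ST}$ is suppressed by an additional selection rule. The Hamiltonian (1) allows this, but the two-spin model does not.

## V. Concluding remarks

The question left open in Ref. [1] has an answer that depends on geometry. A T-shaped DQD stays at weak coupling. In a parallel DQD obeying Eq. (24), the screening cloud forms long before the triplet decays or dephases. The logarithmic peak then crosses over to the asymmetric power-law line (19), whose width is set by $\gamma$ and $T$ and lies below $T_K$.

This resonance does not approach the unitary conductance. For the two-spin model, Eqs. (14) and (15) give $qr\le4\gamma$, and hence $G_1\le6e^2\gamma/\delta$. The peak exceeds the cotunneling step by a factor of order $g_L^{-2}\sqrt{T_K/\gamma}$, which can be arbitrarily large. Its absolute height is at most of order $e^2g_L^{-2}\sqrt{\gamma T_K}/\delta$.

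We have not calculated the numbers $c_n$ or the crossover function at $|z|\sim T_K$. By Eq. (17), both are properties of the equilibrium spin-1 Kondo model, and no further nonequilibrium calculation is needed to obtain them.

## Appendix

**Elimination of the oscillating terms.** The method follows the effective theories of unstable particles and of deeply inelastic losses [17].

Expand the Keldysh evolution in $H_r+H_{\rm osc}$, keeping $K$ exact. The correlation functions of $K$ involve only the energies $T_K$, $\varepsilon$ and $T$. They are smooth on the time scale $1/\delta$, except at coinciding times. An oscillating vertex therefore contributes only within a cluster of vertices that has zero total frequency and a duration of order $1/\delta$. A cluster may involve both branches of the contour.

At such short times the Kondo coupling is weak. The operator product expansion replaces a cluster of $m\ge2$ vertices by local terms. Each is a dot superoperator times lead fields of total dimension $d=0,1,\dots$. Its coefficient is $\eta^m\delta^{1-d}$ times a series in $g_\alpha$. Scaling down to $T_K$ adds powers of $\ln(\delta/T_K)$. Up to these logarithms, the dimensionless strength of such a term in the limit (5) is

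$$
\eta^m(\delta/T_K)^{1-d}\sim\eta^{\,m+2d-2}. \tag{A1}
$$

Only the terms with $m=2$, $d=0$ are of order one. Equation (13) sums them to all orders. The vertex $H_r$ has strength $\eta$.

The remaining terms do not change the resonant conductance at leading order, for the following reasons.

- A term with $d=0$ contains no lead operators, so it transfers the same charge on both branches. Zero total frequency then forces the same change of $\Pi$ on both branches. Such terms cannot connect $\rho_{TS}$ to another block.
- The current depends on $\varepsilon$ only through $\rho_{TS}$ and its conjugate. This block is entered and left through terms with $d\ge1$. Apart from $H_r$, these have strength $O(\eta^2)$ and give relative corrections $O(\eta)$.
- Terms with $d=0$ and $m\ge3$ correct the rates by $O(\eta)$. Exciting the singlet through such a term requires surplus energy, hence two transferred electrons and $m\ge4$. That rate is independent of $\varepsilon$.
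- Each further pair of vertices $H_r$ costs $O(\eta^2)$, since $\rho_{TS}$ and $\rho_{TT}$ decay at rates of order $T_K$.

This gives the error stated after Eq. (17).

To all orders in $g_\alpha$, the $d=0$ terms preserve the trace and commute with spin rotations. The operators $|a\rangle\langle s|$ form an irreducible representation, so by Schur's lemma these terms multiply $\rho_{TS}$ by a number. Its real part is $-\gamma$, and its imaginary part shifts $\delta$. Likewise, $\Pi$ is the only scalar operator on the triplet, so the total decay and transfer rates are numbers. These are the two properties used in Sec. IV A.

**Rates.** At leading order a pair of vertices is contracted with

$$
\langle s^a_{\alpha\beta}(t)s^b_{\beta\alpha}(0)\rangle=\tfrac12\delta_{ab}\,\nu^2f^2,\qquad
\langle n_{LR}(t)n_{RL}(0)\rangle=2\nu^2f^2 .
$$

Mixed contractions vanish. For $|\omega|\gg T$ we have $\int dt\,e^{i\omega t}f^2=2\pi\omega\,\theta(\omega)$. Let $X$ be a dot operator. A term $e^{-i\omega t}JXs^a_{\alpha\beta}$ then gives the jump operator $\sqrt{\pi\omega}\,\nu JX$, and a term $e^{-i\omega t}\hat Un_{RL}$ gives $\sqrt{4\pi\omega}\,\nu\hat U$. Applying this to Eq. (4), with $\omega=\delta$ or $2\delta$, yields the table in Sec. IV.

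**Lattice check of Eq. (9).** Model each lead as a half-filled chain, and let the exchange with the first site of each screening lead tend to infinity. That site then holds exactly one electron, bound to the triplet, and is cut off from the rest of its chain.

Project $B^\dagger$, acting on the Fermi sea, onto this subspace. The projection selects an initially doubly occupied first site in $L$ and, for $n=2$, an initially empty first site in $R$. The resulting local spin state is the ground multiplet of the exchange. Hence $C$ factorizes into free-fermion x-ray functions, one for each spin component of each screening lead, times $f$ for a lead that does not screen.

Removing a site at half filling gives the phase shift $\pi/2$. Each x-ray function therefore decays as $t^{-1/4}$ with a nonzero amplitude [13]. We obtain $C\propto t^{-1}t^{-1/2}$ for $n=1$ and $C\propto t^{-1}$ for $n=2$, in agreement with Eqs. (8) and (9).

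**Line-shape integral.** For $t>0$,

$$
f^{2-\kappa}=-e^{i\pi\kappa/2}\left(\frac{\pi T}{\sinh\pi Tt}\right)^{2-\kappa},\qquad
t\,e^{izt}=-\frac{1}{2\pi T}\frac{\partial}{\partial y}e^{-2\pi Tyt}.
$$

The substitution $x=e^{-2\pi Tt}$ gives an Euler beta integral. Continuing it in $\kappa$ to all $\kappa>0$, where the left side below converges, we find

$$
\int_0^\infty dt\;t\,e^{izt}f^{2-\kappa}=-\frac{\Gamma(\kappa)\,e^{i\pi\kappa/2}}{(1-\kappa)(2\pi T)^{\kappa}}\;\frac{d}{dy}\frac{\Gamma(1-\kappa/2+y)}{\Gamma(\kappa/2+y)} . \tag{A2}
$$

Together with Eqs. (9), (11) and (17), this gives Eq. (19).
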